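\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SO}{\operatorname{SO}(3)}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\skw}{\operatorname{skw}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\II}{{\operatorname{I\!I}}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\HH}{\mathbf H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\av}[1]{\big\langle #1\big\rangle}
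\newcommand{\step}[1]{\medskip\noindent\textit{Step #1. }}

\begin{document}

\begin{center}
{\LARGE A nonlinear bending theory for composite plates\\[1mm] with residual stress of order one}
\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive from three-dimensional nonlinear elasticity a bending theory for layered and periodic plates whose residual stress does not vanish with the thickness $h$. The prestrain is small but independent of $h$, centrosymmetric in the periodicity cell, and supported away from the edge. After subtracting a constant of order one and dividing by $h^2$, the energies $\Gamma$-converge to a Kirchhoff functional on the isometric immersions of an effective metric, with a stiffness that depends on the residual stress. The condition at the edge cannot be dropped: an arbitrarily small stress that reaches the edge can prevent all almost minimizers from converging to a bending deformation.
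\end{abstract}

\tableofcontents

\section{Introduction and main result}

Tempered glass, hot-cured laminates and slabs with pretensioned fibres have no stress-free configuration, not even locally. Their residual stress varies on the scale of the thickness $h$, and its size is set by the manufacturing process rather than by $h$. This paper asks whether such plates obey a nonlinear bending theory, and which one.

For stress-free plates, Kirchhoff's theory was derived by $\Gamma$-convergence in \cite{FJM02}. It has been extended to multilayers \cite{Sch07}, to non-Euclidean plates \cite{LP11,BLS16,LL20,PG22} and to periodic composites \cite{HNV14,BNPS23,BBNPR}. In all these works, the part of the prestrain that varies on the scale of the thickness is $O(h)$. The relevant deformations then have energy $O(h^2)$ per unit volume, and the geometric rigidity estimate of \cite{FJM02} applies directly. For a residual stress of fixed size, the closest rigorous results known to us concern small displacements: the linearization of a fixed body \cite{PT09}, and plates in linear elasticity \cite{Par06}. To our knowledge, the nonlinear bending theory has not been derived in this case, even for symmetric laminates.

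The difficulty is that the energy now tends to a constant $e_0$ of order one. The density of the excess over $e_0$ has no sign, and it contains a term that is linear in the strain. On a bending deformation this term is pointwise of order $h$, whereas the bending energy is of order $h^2$.

Our strategy comes from B\"ohnlein, Bouck, Neukamm, Padilla-Garza and Richter \cite{BBNPR}. Building on \cite{NR25,BNS20,BNPS23}, they split the energy of a prestrained cell into a residual energy and a quadratic form, and obtain the plate model by projecting orthogonally to a space of correctors. We carry out this scheme around a stressed periodic equilibrium. Two new ingredients make this possible. The first is an exact identity, valid for arbitrarily large deformations, which turns the linear term into $h^2$ times a quadratic expression (Lemma~\ref{L:identity}). That expression is not convex. The second ingredient is an estimate showing that its failure of lower semicontinuity is paid for by the elastic energy (Subsection~\ref{SS:lower}).

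Theorems~\ref{T:main} and~\ref{T:prestrain} contain the resulting bending theory. Theorem~\ref{T:edge} shows that it can break down when the residual stress reaches the edge of the plate.

\subsection{The three-dimensional model}

Let $S\subset\R^2$ be a bounded Lipschitz domain, $I:=(-\frac12,\frac12)$ and $\Omega:=S\times I$, with points $x=(x',x_3)$. The microstructure has period $h/\gamma$, where $\gamma\in(0,\infty)$ is fixed. We set
\[
\ell:=1/\gamma,\qquad Y:=[-\tfrac\ell2,\tfrac\ell2)^2,\qquad \Box:=Y\times I.
\]
The cell variable is $z=(y,x_3)$ and $\langle\cdot\rangle$ is the average over $\Box$. \emph{Periodic} means $Y$-periodic in $y$. \emph{Even} and \emph{odd} refer to the inversion $z\mapsto-z$. With $\nabla_hv:=(\partial_1v\,|\,\partial_2v\,|\,\frac1h\partial_3v)$, the energy is
\begin{equation}
\mathcal I_h(v):=\int_\Omega W\big(x',\tfrac{x'}h,x_3,\nabla_hv\big)\dd x\qquad\text{for }v\in H^1(\Omega;\R^3),
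\end{equation}
extended by $+\infty$ to $L^2(\Omega;\R^3)$. Layered plates correspond to densities that are independent of $y$. The main example is
\begin{equation}\label{eq:prestrain}
W(x',z,G)=W_0\big(z,G(\Id+B(x',z))^{-1}\big).
\end{equation}
Note that the prestrain is $\Id+B$, whereas in \cite{BNPS23,BBNPR} it is $\Id+hB$.

Repeated indices are summed, with $\alpha,\beta\in\{1,2\}$ and $j,k\in\{1,2,3\}$. The symbol $\partial_\alpha$ always denotes a derivative in $x'$, and $\iota$ pads a $2\times2$ matrix with zeros to a $3\times3$ matrix. Let $\cS$ be the class of periodic Borel functions $f(x',z)$, $x'\in\R^2$, that are smooth in $x'$ and bounded together with each $x'$-derivative. We write
\[
f^h(x):=f(x',\tfrac{x'}h,x_3).
\]

The role of the natural state is taken over by the following object.

\begin{definition}[Stressed reference state]\label{D:ref}
Let $c_0,\delta>0$. Let $U(x')\in\R^{2\times2}_{\sym}$, $\chi(x',z)\in\R^3$ and $\Sigma(x',z)\in\R^{3\times3}_{\sym}$ satisfy $U,\chi,\nabla_z\chi,\Sigma\in\cS$, and set
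\[
\bar F:=\begin{pmatrix}U\\0\end{pmatrix}\in\R^{3\times2},\qquad F:=(\bar F\,|\,0)+\nabla_z\chi,\qquad P:=F\Sigma,\qquad \tau:=F\Sigma F^\top.
\]
We call $(F,\Sigma)$ a $(c_0,\delta)$-\emph{reference state} for $W$ if the following hold.
\begin{itemize}
\item[(R1)] (Size and symmetry). $|F-\Id|+|\Sigma|\le\delta$, $\chi$ is odd and $\Sigma$ is even.
\item[(R2)] (Equilibrium). For every $x'$ we have $\langle P\rangle=0$, and $\langle P:\nabla_z\psi\rangle=0$ for all periodic $\psi\in H^1(\Box;\R^3)$.
\item[(R3)] (Expansion). For all $G\in\R^{3\times3}$,
\[
W(x',z,GF)=w(x',z)+\tfrac12\tau:(G^\top G-\Id)+V(x',z,G).
\]
Here $w\in\cS$, and $V$ is Borel, frame indifferent and satisfies
\[
V(x',z,G)\ge c_0\dist^2(G,\SO),\qquad |V(x',z,\Id+G)-Q(x',z,G)|\le r(|G|)|G|^2.
\]
The quadratic form $Q$ has even coefficients in $\cS$, and $r:[0,\infty)\to[0,\infty]$ is nondecreasing with $r(0+)=0$.
\item[(R4)] (Unstressed edge). $\Sigma$ and $w$ vanish for $x'$ outside a compact set $S_0\subset S$.
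\end{itemize}
\end{definition}

The microstructure is only required to be measurable, and $W$ may be infinite away from $\SO F$. Evenness restricts the arrangement of the phases but not their anisotropy. Its main purpose is to exclude a net bending moment, which would favour a curvature of order $1/h$.

\subsection{The bending limit}

Given a reference state, we define the effective metric and the excess energy by
\[
g:=U^2,\qquad e_0:=\int_S\langle w\rangle\dd x',\qquad \cE_h(v):=\frac{\mathcal I_h(v)-e_0}{h^2}.
\]
Let $W^{2,2}_g:=\{v\in W^{2,2}(S;\R^3):\nabla v^\top\nabla v=g\}$. For $v\in W^{2,2}_g$, let $R_v\in H^1(S;\SO)$ be the unique field with $\nabla v=R_v\bar F$. Then $R_ve_3$ is the unit normal, and $\II_v:=\nabla v^\top\nabla(R_ve_3)$ is the second fundamental form. The limit functional is
\begin{equation}
\cE(v):=\begin{cases}\displaystyle\int_SQ_\eff\big(x',\II_v-B_\eff(x')\big)\dd x'+\mathcal I_{\rm res}&\text{if }v\in W^{2,2}_g,\\ +\infty&\text{otherwise.}\end{cases}
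\end{equation}
The positive definite quadratic form $Q_\eff$, the curvature $B_\eff$ and the constant $\mathcal I_{\rm res}$ are computed from a linear cell problem in Section~\ref{S:eff}.

\begin{theorem}[$\Gamma$-convergence]\label{T:main}
For $c_0,\gamma>0$ there is $\delta_*=\delta_*(c_0,\gamma)>0$ such that the following holds whenever $W$ has a $(c_0,\delta)$-reference state with $\delta\le\delta_*$.
\begin{itemize}
\item[(a)] (Compactness). If $\limsup_{h\to0}\cE_h(v_h)<\infty$, then there is $v\in W^{2,2}_g$ such that, along a subsequence,
\[
v_h-\fint_\Omega v_h\to v\quad\text{and}\quad\nabla_hv_h-R_vF^h\to0\qquad\text{in }L^2(\Omega).
\]
\item[(b)] (Lower bound). If $v_h\to v$ in $L^2(\Omega)$, then $\liminf_{h\to0}\cE_h(v_h)\ge\cE(v)$.
\item[(c)] (Recovery sequence). For every $v\in W^{2,2}_g$ there are $v_h\in W^{1,\infty}(\Omega;\R^3)$ with $v_h\to v$ in $L^2(\Omega)$ and $\cE_h(v_h)\to\cE(v)$.
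\end{itemize}
\end{theorem}

The proof is given in Section~\ref{S:main}. The threshold $\delta_*$ depends neither on $h$, nor on $S$, nor on the $x'$-derivatives of the data. By the usual properties of $\Gamma$-convergence, $\inf\mathcal I_h=e_0+O(h^2)$ if and only if $W^{2,2}_g\neq\emptyset$, and in that case
\[
\inf\mathcal I_h=e_0+h^2\min\cE+o(h^2).
\]

Our second result shows that a small prestrain produces a reference state.

\begin{theorem}[Prestrain of order one]\label{T:prestrain}
Let $W_0(z,G)\in[0,\infty]$ be Borel, periodic and even in $z$, and frame indifferent, with $W_0(z,\Id)=0$ and $W_0(z,G)\ge2c_0\dist^2(G,\SO)$. Assume that, for $G$ in a fixed ball around $\Id$, $W_0$ is smooth in $(y,G)$ with each derivative bounded uniformly in $x_3$. Then there is $b_0=b_0(W_0,\gamma)>0$ with the following property.

Let $B(x',z)\in\R^{3\times3}$ be Borel, periodic and even in $z$, and smooth in $(x',y)$ with each derivative bounded. Assume that $B$ vanishes for $x'$ outside a compact subset of $S$, and that
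\[
b:=\sup_{x',x_3}\|B(x',\cdot,x_3)\|_{C^3}\le b_0.
\]
Then the density \eqref{eq:prestrain} has a $(c_0,\delta_*)$-reference state. In particular, Theorem~\ref{T:main} applies.
\end{theorem}

This is proved in Section~\ref{S:prestrain}. No regularity in $x_3$ is needed. We have $e_0>0$ unless $F(\Id+B)^{-1}\in\SO$ almost everywhere, that is, unless the prestrain is compatible in the cell.

\begin{remark}\label{R:flat}
As for non-Euclidean plates, we do not claim that $W^{2,2}_g$ is always nonempty. However, for every sufficiently small $B$ as above there is a field $M(x')$ such that the prestrain $B+\iota(M)$ has $g=\Id$; see the end of Section~\ref{S:prestrain}.
\end{remark}

\subsection{Residual stress at the edge}

Condition (R4) cannot be replaced by the requirement that the residual stress exert no traction on $\partial S\times I$. To see this, let $\gamma=1$ and $S=(0,1)\times(1,2)$. Let $0\le\theta\le1$ be a smooth function supported in the disc of radius $\frac14$ around the boundary point $(\frac12,1)$, with $\theta(\frac12,1)=1$. Consider
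\begin{equation}\label{eq:edgeW}
W(x',z,G)=\dist^2(G,\SO)+\frac\delta2\,\theta(x')\cos(2\pi y_2)\big(|Ge_1|^2-1\big).
\end{equation}
This describes fibres parallel to the edge that are alternately stretched and compressed. Conditions (R1)--(R3) hold with $F=\Id$, $w=0$ and $\Sigma=\delta\theta\cos(2\pi y_2)\,e_1\otimes e_1$. Hence $g=\Id$ and $e_0=0$.

\begin{theorem}[Failure of the bending theory]\label{T:edge}
Let $W$ be given by \eqref{eq:edgeW}, and let $h\to0$ along $h^{-1}\in\N+\frac58$. For every sufficiently small $\delta>0$ the following holds.
\begin{itemize}
\item[(a)] If $v_h\to v$ in $L^2(\Omega)$ and $v\in W^{2,2}_{\Id}$, then $\liminf h^{-1}\mathcal I_h(v_h)\ge0$.
\item[(b)] $\limsup h^{-1}\inf\mathcal I_h<0$.
\end{itemize}
In particular, no sequence with $\mathcal I_h(v_h)\le\inf\mathcal I_h+o(h)$ has a cluster point in $W^{2,2}_{\Id}$.
\end{theorem}

The proof is in Section~\ref{S:edge}. The cut through the microstructure leaves a net line tension, which gathers the plate into wrinkles. A related effect of edge stresses is known for graphene \cite{SRRZ08}. Large residual stresses and cells without inversion symmetry are not treated in this paper.

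\subsection{Example}

When the prestrain is $\Id+hB$, the bending stiffness does not depend on $B$ \cite{BNPS23,BBNPR}. A symmetric laminate shows that this changes for a residual stress of order one.

Let $V=V(G)$ be as in (R3), with $Q(G)=\mu|\sym G|^2+\frac\lambda2(\tr G)^2$, $\mu>0$ and $\lambda\ge0$. Let $\sigma=\sigma(x',x_3)\in\R^{2\times2}_{\sym}$ be even, of class $\cS$ and compactly supported in $S$ with respect to $x'$. Assume that $|\sigma|\le\delta_*$ and $\int_I\sigma\dd x_3=0$. Then
\[
W(x',x_3,G)=V(G)+\tfrac12\iota(\sigma):(G^\top G-\Id)
\]
has the reference state $F=\Id$, $\Sigma=\iota(\sigma)$. Set $\hat\sigma:=\int_{-1/2}^{x_3}\sigma$ and $\sigma_2:=\int_Ix_3^2\sigma\dd x_3$.

\begin{proposition}\label{P:example}
For this laminate, $B_\eff=0$, $\mathcal I_{\rm res}=-\frac1{2\mu}\int_\Omega|\operatorname{div}'\hat\sigma|^2\dd x$, and
\begin{align*}
Q_\eff(x',K)={}&\frac1{12}\Big(\mu|K|^2+\frac{\lambda\mu}{2\mu+\lambda}(\tr K)^2\Big)+\frac12\sigma_2:\Big(K^2-\frac{\lambda\tr K}{2\mu+\lambda}K\Big)\\
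&-\frac1{2(2\mu+\lambda)}\int_I(\hat\sigma:K)^2\dd x_3.
\end{align*}
\end{proposition}

The first term is the classical one. For a tempered plate, $\sigma_2$ is a negative multiple of the identity, so both corrections reduce the stiffness against cylindrical bending. The computation is at the end of Section~\ref{S:edge}.

\section{Introduction of the effective quantities}\label{S:eff}

In this section and the next we fix a $(c_0,\delta)$-reference state, with $\delta$ small in terms of $c_0$ and $\gamma$. Constants $C$ depend only on $\gamma$. Constants $C'$ may also depend on $S$, $W$ and the reference state. We often omit the arguments $(x',z)$, and write $P_j:=Pe_j$. Frame indifference and (R3) imply
\begin{equation}\label{eq:Q}
Q(G)=Q(\sym G)\ge c_0|\sym G|^2,\qquad V\le C'\dist^2(\cdot,\SO)\ \text{ near }\SO.
\end{equation}

Let $\Box^*:=3Y\times I$. Norms on $\Box$ and $\Box^*$ are taken with respect to normalized measure. We need the rigidity estimate and Korn's inequality relative to $F$.

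\begin{lemma}\label{L:rigid}
Fix $x'$, and let $G\in L^2(\Box^*;\R^{3\times3})$ be such that $GF(x',\cdot)$ is a gradient. Then, with norms in $L^2(\Box^*)$,
\[
\min_{O\in\SO}\|G-O\|\le C\|\dist(G,\SO)\|,\qquad \Big\|G-\fint_{\Box^*}G\Big\|\le C\|\sym G\|.
\]
\end{lemma}

Next we express the derivative of the frame $R_v$ through the curvature. For $K\in\R^{2\times2}_{\sym}$, let $A_\alpha=A_\alpha(x',K)$ be the skew-symmetric $3\times3$ matrices determined by
\begin{equation}\label{eq:A}
\bar F^\top A_\alpha e_3=Ke_\alpha,\qquad D_1\bar Fe_2=D_2\bar Fe_1,\qquad\text{where }D_\alpha:=\partial_\alpha+A_\alpha.
\end{equation}
The first equation fixes $A_\alpha e_3$. The third component of the second equation holds because $K$ is symmetric, and its other two components fix the entries $(A_\alpha)_{12}$. Thus $A_\alpha$ is affine in $K$. For $v\in W^{2,2}_g$, the definition of $\II_v$ and the identity $\partial_1\partial_2v=\partial_2\partial_1v$ give
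\[
R_v^\top\partial_\alpha R_v=A_\alpha(x',\II_v).
\]
We write $D'\chi:=(D_1\chi\,|\,D_2\chi\,|\,0)$. By \eqref{eq:A},
\begin{equation}\label{eq:bend}
\nabla_z\Big[y_\alpha D_\alpha\big(\tfrac12\bar Fy+\chi\big)\Big]=y_\alpha D_\alpha F+D'\chi.
\end{equation}

\begin{definition}[Relaxation space and cell energy]
Let $\HH_{\rm rel}$ be the space of even, periodic $\psi\in H^1(\Box;\R^3)$ with $\langle\psi\rangle=0$, and let $\HH:=\R^{2\times2}_{\sym}\times\HH_{\rm rel}$. For $(K,\psi)\in\HH$ we set
\begin{equation}\label{eq:cell}
\mathcal C(x';K,\psi):=\av{Q(JF^{-1})+\tfrac12\Sigma:J^\top J-D_\alpha P_\alpha\cdot\psi},\qquad J:=D'\chi+\nabla_z\psi.
\end{equation}
\end{definition}

If $W$ is smooth near $F$, the first two terms add up to $\frac12D^2W(F)[J,J]$. The last term is the work of the force that the residual stress exerts when it is bent or modulated.

\begin{lemma}\label{L:coercive}
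The map $\mathcal C(x';\cdot)$ is a continuous polynomial of degree two on $\HH$. Its quadratic part, denoted by $\|\cdot\|_{x'}^2$, satisfies
\[
\|(K,\psi)\|_{x'}^2\ge\frac{c_0}C\big(|K|^2+\|\psi\|_{H^1}^2\big).
\]
\end{lemma}

Lemmas~\ref{L:rigid} and~\ref{L:coercive} are proved in Appendix~\ref{S:app}. By the Riesz theorem there are unique $\xi_0(x')\in\HH$ and $\rho_0(x')\in\R$ such that
\[
\mathcal C(x';\xi)=\|\xi-\xi_0(x')\|_{x'}^2+\rho_0(x').
\]
Both are bounded and continuous in $x'$. The vector $\xi_0$ plays the part of the incremental prestrain in \cite{BBNPR}.

\begin{definition}[Effective quantities]
Let $\Pi^\perp$ be the projection onto the orthogonal complement of $\{0\}\times\HH_{\rm rel}$ in $(\HH,\|\cdot\|_{x'})$. We define $B_\eff(x')$ as the first component of $\xi_0(x')$, and
\[
Q_\eff(x',K):=\|\Pi^\perp(K,0)\|_{x'}^2,\qquad\mathcal I_{\rm res}:=\int_S\rho_0\dd x'.
\]
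\end{definition}

By Lemma~\ref{L:coercive}, $Q_\eff$ is uniformly positive definite, and
\begin{equation}\label{eq:Emin}
\cE(v)=\int_S\min_{\psi\in\HH_{\rm rel}}\mathcal C(x';\II_v,\psi)\dd x'\qquad\text{for }v\in W^{2,2}_g.
\end{equation}
The minimizing $\psi$ is affine in $\II_v$, with bounded continuous coefficients. It therefore belongs to $L^2(S;\HH_{\rm rel})$.

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

We start with two facts on oscillating functions. For $f\in\cS$ and $a\in L^1(S)$,
\begin{equation}\label{eq:mean}
\int_\Omega af^h\to\int_Sa\langle f\rangle,\qquad\text{and}\qquad\int_\Omega f^h=\int_S\langle f\rangle+O(h^3)\ \text{ if $f=0$ for }x'\notin S_0.
\end{equation}
The first statement is the usual averaging property. For the second, $\int_\Omega f^h$ is the average over $z\in\Box$ of the Riemann sums $(\ell h)^2\sum_{n\in\Z^2}f(\ell hn+hy,z)$. By Poisson summation these converge faster than any power of $h$.

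Next, let $f,f_k\in\cS$ vanish for $x'\notin S_0$. We write $f\doteq\partial_{z_k}f_k$ if, for every $x'$,
\[
\int f\zeta\dd z=-\int f_k\partial_{z_k}\zeta\dd z\qquad\text{for all }\zeta\in C_c^\infty(\R^2\times\bar I).
\]
In that case, with $(\partial_1^h,\partial_2^h,\partial_3^h):=\nabla_h$,
\begin{equation}\label{eq:parts}
\int_\Omega f^h\zeta=-h\int_\Omega\Big(f_k^h\,\partial_k^h\zeta+(\partial_\alpha f_\alpha)^h\zeta\Big)\qquad\text{for all }\zeta\in C^\infty(\bar\Omega).
\end{equation}
This follows from the chain rule if the functions are smooth in $y$, and in general by mollifying in $y$.

The following potentials are a plate version of the flux correctors of homogenization theory \cite{JKO94}.

\begin{lemma}[Stress potentials]\label{L:potential}
There are odd, $\R^3$-valued functions $p_{jk}=-p_{kj}\in\cS$, vanishing for $x'\notin S_0$, such that $|p_{jk}|\le C\delta$ and $P_j\doteq\partial_{z_k}p_{jk}$.
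\end{lemma}

\begin{proof}
Let $\bar P_\alpha:=\int_IP_\alpha\dd x_3$. By (R2), $\partial_{y_\alpha}\bar P_\alpha=0$ and $\langle\bar P_\alpha\rangle=0$. Hence there is a unique periodic $p_{12}(x',y)$ of mean zero with $\bar P_1=\partial_{y_2}p_{12}$ and $\bar P_2=-\partial_{y_1}p_{12}$. Set
\[
p_{\alpha3}:=\int_{-1/2}^{x_3}(P_\alpha-\bar P_\alpha).
\]
This vanishes at $x_3=\pm\frac12$, which gives the equations for $j=1,2$. For smooth periodic $\psi$, (R2) yields
\[
\langle P_3\cdot\partial_3\psi\rangle=-\langle(P_\alpha-\bar P_\alpha)\cdot\partial_{y_\alpha}\psi\rangle=\langle p_{\alpha3}\cdot\partial_{y_\alpha}\partial_3\psi\rangle.
\]
As $\partial_3\psi$ is arbitrary, this is the equation for $j=3$. The construction is linear and bounded in $L^\infty$, and it maps even functions to odd ones. This proves the remaining claims.
\end{proof}

We set $\Psi_\alpha:=(p_{1\alpha}\,|\,p_{2\alpha}\,|\,p_{3\alpha})$. The next lemma removes the linear term by means of null Lagrangians, a device familiar from proofs of the Cauchy--Born rule \cite{FT02,CDKM06}. The field $R$ in the statement is arbitrary and need not take values in $\SO$.

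\begin{lemma}[Energy identity]\label{L:identity}
There are matrix fields $\Xi,T_1,T_2\in\cS$, independent of $x_3$, of mean zero and vanishing for $x'\notin S_0$, with $|\Xi|\le C\delta$, such that the following holds. Define
\begin{align*}
\mathcal N(R,\nabla R):={}&\epsilon_{\alpha\beta}(\partial_\alpha R^\top\partial_\beta R):\Xi+\epsilon_{\alpha\beta}(\partial_\alpha R^\top R):\partial_\beta\Xi\\
&-2\sym(\partial_\beta R^\top R):T_\beta-R^\top R:\partial_\beta T_\beta,
\end{align*}
where $\epsilon_{\alpha\beta}$ is the alternating symbol and $\partial_\alpha R^\top R$ means $(\partial_\alpha R)^\top R$. Let $v\in H^1(\Omega;\R^3)$, let $R(x')\in\R^{3\times3}$ be of class $H^1$ near $S_0$, and set
\[
\Phi:=\nabla_hv\,(F^h)^{-1},\qquad H:=\frac{\nabla_hv-RF^h}h.
\]
Then
\begin{equation}\label{eq:identity}
\cE_h(v)=\frac1{h^2}\int_\Omega V^h(\Phi)+\mathcal J_h(v,R)+O(h),
\end{equation}
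where $O(h)$ is a number independent of $v$ and $R$, and
\[
\mathcal J_h(v,R):=\int_\Omega\tfrac12\Sigma^h:H^\top H-\big(\partial_\alpha R\,\Psi_\alpha^h+R(\partial_\alpha\Psi_\alpha)^h\big):H+\mathcal N^h(R,\nabla R)\dd x.
\]
\end{lemma}

\begin{proof}
By (R2), $\langle\tr\tau\rangle=\langle P:F\rangle=0$. In view of (R3) and \eqref{eq:mean}, it suffices to prove
\begin{equation}\label{eq:quad}
\frac12\int_\Omega\Sigma^h:\nabla_hv^\top\nabla_hv=h^2\mathcal J_h(v,R).
\end{equation}
Both sides are continuous on $H^1\times H^1$, so we may assume that $v$ and $R$ are smooth.

\step1 Construction of $\Xi$ and $T_\beta$.

Let $M_\alpha:=\int_I\Psi_\alpha F^\top\dd x_3$. Test $P_j\doteq\partial_{z_k}p_{jk}$ with $\zeta(y)\partial_{z_j}\varphi$, where $\varphi$ is smooth, and sum over $j$. The second derivatives of $\varphi$ cancel by antisymmetry. The resulting identity extends by approximation to $\varphi=\bar Fy+\chi$, and reads
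\begin{equation}\label{eq:M}
\partial_{y_\alpha}M_\alpha=\int_I\tau\dd x_3.
\end{equation}
Since $\tau$ is symmetric, $\partial_{y_\alpha}\skw M_\alpha=0$. Since $M_\alpha$ is odd, it has mean zero. Hence there is a periodic $\Xi$ of mean zero with
\[
\skw M_\alpha=\epsilon_{\alpha\beta}\partial_{y_\beta}\Xi,\qquad|\Xi|\le C\delta.
\]
The field
\[
T:=\tfrac12\partial_\alpha M_\alpha-\int_I(\partial_\alpha\Psi_\alpha)F^\top\dd x_3
\]
is also odd. Thus $T=\partial_{y_\beta}T_\beta$ with $T_\beta:=\partial_{y_\beta}\Delta_y^{-1}T$.

\step2 Proof of \eqref{eq:quad}.

Expanding the square gives
\begin{equation}\label{eq:square}
\tfrac12\Sigma^h:\nabla_hv^\top\nabla_hv=\tfrac{h^2}2\Sigma^h:H^\top H+RP^h:\nabla_hv-\tfrac12R^\top R:\tau^h.
\end{equation}
Apply \eqref{eq:parts} to $P_j$ with the test function $R^\top\partial_j^hv$. The second derivatives of $v$ cancel, and we get
\[
\int_\Omega RP^h:\nabla_hv=-h\int_\Omega\big(\partial_\alpha R\,\Psi_\alpha^h+R(\partial_\alpha\Psi_\alpha)^h\big):(RF^h+hH).
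\]
Write $X_\alpha:=\partial_\alpha R^\top R$. By \eqref{eq:M} and \eqref{eq:parts},
\[
-\frac12\int_\Omega R^\top R:\tau^h=h\int_S\sym X_\alpha:M_\alpha^h+\frac h2\int_SR^\top R:(\partial_\alpha M_\alpha)^h.
\]
The terms containing $H$ are those in $h^2\mathcal J_h$. The others add up to
\[
-h\int_SX_\alpha:\skw M_\alpha^h+h\int_SR^\top R:T^h.
\]
We apply \eqref{eq:parts} to both integrals, using Step 1 and $\epsilon_{\alpha\beta}\partial_\beta X_\alpha=\epsilon_{\alpha\beta}\partial_\alpha R^\top\partial_\beta R$. The result is $h^2\int_S\mathcal N^h(R,\nabla R)$.
\end{proof}

The potentials disappear from the limit because of the following observation.

\begin{lemma}\label{L:null}
Let $v\in W^{2,2}_g$ and $K=\II_v$. There is $\nu\in L^1(S)$, supported in $S_0$ and with $\int_S\nu=0$, such that for a.e.\ $x'$, all $\psi\in\HH_{\rm rel}$ and $J=D'\chi+\nabla_z\psi$,
\[
\langle D_\alpha\Psi_\alpha:J\rangle=\langle D_\alpha P_\alpha\cdot\psi\rangle+\nu(x').
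\]
\end{lemma}

\begin{proof}
Since $-P_\alpha\doteq\partial_{z_j}p_{j\alpha}$, we have $\langle D_\alpha\Psi_\alpha:\nabla_z\psi\rangle=\langle D_\alpha P_\alpha\cdot\psi\rangle$. Since $R_vD_\alpha f=\partial_\alpha(R_vf)$, the remaining term is
\[
\nu:=\langle D_\alpha\Psi_\alpha:D'\chi\rangle=\av{\partial_2(R_vp_{12})\cdot\partial_1(R_v\chi)-\partial_1(R_vp_{12})\cdot\partial_2(R_v\chi)}.
\]
For fixed $z$ we have $R_vp_{12}\in H^1_0(S)$ and $R_v\chi\in H^1(S)$. So this Jacobian integrates to zero.
\end{proof}

\subsection{Compactness: Proof of Theorem~\ref{T:main} item (a)}\label{SS:compact}

\begin{proof}
\step1 Unfolding.

Fix an open set $S'$ with $S_0\subset S'\Subset S$, and let $h$ be small. Let $[x']\in\ell h\Z^2$ be the lattice point with $x'\in[x']+hY$. We use the unfolding operator of \cite{CDG08} on the enlarged cell:
\[
\cT f(x',z):=f([x']+hy,x_3),\qquad x'\in S',\ z\in\Box^*.
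\]
We write $\|\cdot\|$ for the norm of $L^2(S'\times\Box^*)$. Summing over cells, we obtain
\begin{equation}\label{eq:unfold}
\int_{S'}\fint_{\Box^*}\cT f\le\int_\Omega f\quad\text{if }f\ge0,\qquad\int_{S'}\langle\cT f\rangle=\int_\Omega f\quad\text{if $f=0$ for }x'\notin S''.
\end{equation}
Here $S''$ is any fixed compact subset of $S'$, and $h$ is small.

Let $v_h\in H^1(\Omega;\R^3)$ be arbitrary, and set
\[
\Phi_h:=\nabla_hv_h(F^h)^{-1},\qquad d_h:=h^{-1}\|\dist(\Phi_h,\SO)\|_{L^2(\Omega)}.
\]
The field $\cT\Phi_h\,\cT F^h=\cT\nabla_hv_h$ is a $z$-gradient. Moreover, uniformly,
\begin{equation}\label{eq:freeze}
\cT F^h(x',z)=F([x']+hy,z)=F([x'],z)+hy_\alpha\partial_\alpha F(x',z)+O(h^2).
\end{equation}
We apply Lemma~\ref{L:rigid} at the point $[x']$ to $\cT\Phi_h\,\cT F^h\,F([x'],\cdot)^{-1}$. This field differs from $\cT\Phi_h$ by at most $C'h(1+\dist(\cT\Phi_h,\SO))$. We obtain rotations $O_h(x')$, constant on cells, such that for small $h$
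\begin{equation}\label{eq:G}
\cT\Phi_h=O_h(\Id+hG_h),\qquad\|G_h\|\le Cd_h+C'.
\end{equation}
The constants do not depend on $S'$.

Define the moving averages
\[
R_h(x'):=\fint_{(x'+hY)\times I}\Phi_h,\qquad\Lambda G(y):=\fint_{(y+Y)\times I}G\quad(y\in Y).
\]
The operator $\Lambda$ is bounded from $L^2(\Box^*)$ to $H^1(Y)$, because $\partial_{y_\alpha}\Lambda G$ is an average of difference quotients with step $\ell$. It preserves affine functions of $y$. With $H_h:=h^{-1}(\nabla_hv_h-R_hF^h)$, we have on $S'\times\Box$
\begin{equation}\label{eq:TR}
\begin{gathered}
\cT R_h=O_h(\Id+h\Lambda G_h),\qquad\cT\partial_\alpha R_h=O_h\partial_{y_\alpha}\Lambda G_h,\\
\cT H_h=O_h(G_h-\Lambda G_h)\cT F^h.
\end{gathered}
\end{equation}

\step2 Coercivity.

In $\mathcal J_h$, the terms that are quadratic in $(H,\nabla R)$ have coefficients bounded by $C\delta$. Hence \eqref{eq:unfold} and \eqref{eq:TR} give
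\[
|\mathcal J_h(v_h,R_h)|\le(C\delta+C'h)\|G_h\|^2+C'(1+\|G_h\|).
\]
We combine this with \eqref{eq:identity}, \eqref{eq:G} and the lower bound on $V$. If $\delta$ is small in terms of $c_0$ and $\gamma$, then for small $h$
\begin{equation}\label{eq:coercive}
\cE_h(v_h)\ge\frac{c_0}2d_h^2-C'.
\end{equation}

\step3 Conclusion.

Let $\cE_h(v_h)$ be bounded above. Then $d_h$ is bounded, so $|\Phi_h|^2$ is equi-integrable. Along a subsequence, $v_h-\fint v_h$ converges weakly in $H^1(\Omega)$ to a map $v$ that is independent of $x_3$.

By \eqref{eq:G} and \eqref{eq:TR}, the fields $\nabla R_h$, $(\Phi_h-R_h)/h$ and $(R_h-O_h)/h$ are bounded in $L^2$ over compact subsets of $S'$, with an asymptotic bound that does not depend on the subset or on $S'$. Exhausting $S$ and passing to a further subsequence, we find $R\in H^1(S;\SO)$ with
\begin{equation}\label{eq:convR}
\Phi_h\to R\ \text{ in }L^2(\Omega),\qquad O_h\to R\ \text{ in }L^2(S').
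\end{equation}
By \eqref{eq:mean}, $\int_I\nabla_hv_h\dd x_3\rightharpoonup R\langle F\rangle$. The first two columns give $\nabla v=R\bar F$. Thus $v\in W^{2,2}_g$ and $R=R_v$.
\end{proof}

\subsection{Lower bound: Proof of Theorem~\ref{T:main} item (b)}\label{SS:lower}

\begin{proof}
We may assume that $\cE_h(v_h)$ converges to a finite limit, and we keep the notation of Subsection~\ref{SS:compact}. In particular, $v\in W^{2,2}_g$ and $A_\alpha=R^\top\partial_\alpha R$.

Let $\tilde O_h(x',z)$ be a measurable choice of a rotation nearest to $\Id+hG_h$, and write
\[
\Id+hG_h=\tilde O_h(\Id+hE_h).
\]
Then $E_h$ is symmetric and $h|E_h|=\dist(\cT\Phi_h,\SO)\le h|G_h|$. Also $|\tilde O_h-\Id|\le2h|G_h|$. Multiplying each side of the last display by its transpose gives $|E_h-\sym G_h|\le h|G_h|^2$. Therefore, along a subsequence,
\[
G_h\rightharpoonup G,\qquad E_h\rightharpoonup\sym G\quad\text{in }L^2(S'\times\Box^*),\qquad\|E_h-\sym G\|^2\to\Delta
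\]
for some $\Delta\ge0$. The number $\Delta$ measures both oscillations and concentrations of the strain.

\step1 Structure of $G$.

By \eqref{eq:G}, the field $G_h\cT F^h+h^{-1}(\cT F^h-F([x'],\cdot))$ is a $z$-gradient. Passing to the weak limit with \eqref{eq:freeze}, we see that
\begin{equation}\label{eq:grad}
GF+y_\alpha\partial_\alpha F\quad\text{is a $z$-gradient for a.e.\ }x'.
\end{equation}
Let $z$ and $z+\ell e_\alpha$ lie in $\Box^*$. The identity $\cT\Phi_h(x',z+\ell e_\alpha)=\cT\Phi_h(x'+\ell he_\alpha,z)$ reads
\[
(O_hG_h)(x',z+\ell e_\alpha)-(O_hG_h)(x'+\ell he_\alpha,z)=\frac{O_h(x'+\ell he_\alpha)-O_h(x')}h.
\]
By \eqref{eq:convR}, its distributional limit gives $G(x',z+\ell e_\alpha)-G(x',z)=\ell A_\alpha$. Thus
\[
G=y_\alpha A_\alpha+G_{\rm o}+G_{\rm e},
\]
where $G_{\rm o}$ is periodic and odd, and $G_{\rm e}$ is periodic and even.

By \eqref{eq:grad} and \eqref{eq:bend}, $(G_{\rm o}+G_{\rm e})F-D'\chi$ is a periodic gradient. It is therefore a constant plus the gradient of a periodic function. Since $F$ is even and $D'\chi$ is odd, separating parities shows that for a.e.\ $x'$
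\begin{equation}\label{eq:structure}
J:=G_{\rm o}F=D'\chi+\nabla_z\psi\ \text{ with }\psi\in\HH_{\rm rel},\qquad G_{\rm e}F\text{ is a gradient}.
\end{equation}

\step2 We claim that
\begin{equation}\label{eq:gain}
\liminf_{h\to0}\frac1{h^2}\int_\Omega V^h(\Phi_h)\ge\int_{S'}\langle Q(G)\rangle\dd x'+c_0\Delta.
\end{equation}

By \eqref{eq:Q}, the form $Q':=Q-c_0|\cdot|^2$ is nonnegative on symmetric matrices. Let $\mathbf 1_h$ be the indicator function of $\{|E_h|\le h^{-1/2}\}$. We use frame indifference and the expansion of $V$ on this set, and the lower bound on $V$ elsewhere. Since $Q$ is Lipschitz in $x'$, this gives
\[
h^{-2}\cT\big[V^h(\Phi_h)\big]\ge c_0|E_h|^2+Q'(x',z,\mathbf 1_hE_h)-\big(r(h^{1/2})+C'h\big)|E_h|^2.
\]
Now $\|E_h\|^2\to\|\sym G\|^2+\Delta$ and $\mathbf 1_hE_h\rightharpoonup\sym G$. The claim follows from \eqref{eq:unfold}, the convexity of $Q'$ and the periodicity of $\sym G$.

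\step3 We claim that the defect of the strain controls the defect of the full gradient:
\begin{equation}\label{eq:defect}
\limsup_{h\to0}\Big\|G_h-G-\fint_{\Box^*}(G_h-G)\dd z\Big\|^2\le C\Delta.
\end{equation}

We subtract the limit before applying the rigidity estimate. Let
\[
\hat\Phi_h:=\Big[(\Id+hG_h)\cT F^h-h\big(GF+y_\alpha\partial_\alpha F\big)\Big]F([x'],\cdot)^{-1}.
\]
The bracket is a $z$-gradient by \eqref{eq:grad}. By \eqref{eq:freeze},
\[
\big\|\hat\Phi_h-\Id-h(G_h-G)\big\|=O(h^2).
\]
Apply Lemma~\ref{L:rigid} to $\hat\Phi_h(x',\cdot)$ for a.e.\ $x'$. Since the mean is the best constant approximation in $L^2$, the norm in \eqref{eq:defect} is at most
\[
Ch^{-1}\big\|\dist(\Id+h(G_h-G),\SO)\big\|+O(h).
\]
To estimate the distance, we write
\[
\tilde O_h^\top\big(\Id+h(G_h-G)\big)=(\Id-h\skw G)+h(E_h-\sym G)+h(\Id-\tilde O_h^\top)G.
\]
It follows that
\[
h^{-1}\dist(\Id+h(G_h-G),\SO)\le|E_h-\sym G|+|\tilde O_h-\Id|\,|G|+C\min\{h|G|^2,|G|\}.
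\]
The rotations $\tilde O_h$ converge to $\Id$ in measure. So the last two terms tend to zero in $L^2$ by dominated convergence, and \eqref{eq:defect} follows.

\step4 The stress term.

The integrand of $\mathcal J_h$ does not change when $R$, $\nabla R$ and $H$ are multiplied on the left by the same rotation. Hence $O_h$ drops out when we insert \eqref{eq:TR}. Replacing $\Id+h\Lambda G_h$ by $\Id$, and evaluating the coefficients at $x'$ instead of $[x']+hy$, causes an error $O(h)$. Thus $\mathcal J_h(v_h,R_h)=\mathcal P(G_h)+O(h)$, where
\[
\mathcal P(G):=\int_{S'}\av{\tfrac12\Sigma:\hat H^\top\hat H-(Z_\alpha\Psi_\alpha+\partial_\alpha\Psi_\alpha):\hat H+\mathcal N(\Id,Z)}\dd x'
\]
with $\hat H:=(G-\Lambda G)F$ and $Z_\alpha:=\partial_{y_\alpha}\Lambda G$.

The functional $\mathcal P$ is a continuous polynomial of degree two on $L^2(S'\times\Box^*)$. Adding a function of $x'$ to $G$ changes neither $\hat H$ nor $Z$. Its quadratic part therefore satisfies
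\[
|\mathcal P_2(G)|\le C\delta\Big\|G-\fint_{\Box^*}G\dd z\Big\|^2.
\]
By weak convergence, $\mathcal P(G_h)=\mathcal P(G)+\mathcal P_2(G_h-G)+o(1)$. Together with \eqref{eq:identity}, \eqref{eq:gain} and \eqref{eq:defect}, this yields
\begin{equation}\label{eq:lower}
\lim_{h\to0}\cE_h(v_h)\ge\int_{S'}\langle Q(G)\rangle\dd x'+\mathcal P(G)+(c_0-C\delta)\Delta.
\end{equation}
The last term is nonnegative for small $\delta$.

\step5 Conclusion.

By Step 1, $\Lambda G=y_\alpha A_\alpha+\langle G_{\rm e}\rangle$. Hence $Z_\alpha=A_\alpha$ and $\hat H=J+G^\circ F$, where $G^\circ:=G_{\rm e}-\langle G_{\rm e}\rangle$. As $Z$ is independent of $z$, we have $\langle\mathcal N(\Id,Z)\rangle=0$. The fields $Q$ and $\Sigma$ are even and $\Psi_\alpha$ is odd. So the first two terms on the right of \eqref{eq:lower} add up to
\[
\int_{S'}\av{Q(JF^{-1})+\tfrac12\Sigma:J^\top J-D_\alpha\Psi_\alpha:J}+\av{Q(G_{\rm e})+\tfrac12\tau:(G^\circ)^\top G^\circ}\dd x'.
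\]
By \eqref{eq:structure} and Lemma~\ref{L:rigid}, the second average is at least $(c_0-C\delta)\langle|\sym G_{\rm e}|^2\rangle\ge0$. By Lemma~\ref{L:null}, the first equals $\mathcal C(x';\II_v,\psi)-\nu$. Therefore
\[
\lim_{h\to0}\cE_h(v_h)\ge\int_{S'}\min_{\psi\in\HH_{\rm rel}}\mathcal C(x';\II_v,\psi)\dd x'.
\]
The integrand is in $L^1(S)$. Letting $S'\uparrow S$ and using \eqref{eq:Emin} completes the proof.
\end{proof}

\subsection{Upper bound: Proof of Theorem~\ref{T:main} item (c)}

\begin{proof}
\step1 Regularization.

Let $v\in W^{2,2}_g$ and $R:=R_v$. Extend them to $H^2(\R^2)$ and $H^1(\R^2)$, respectively. Let $\eta_h$ be an even mollifier supported in the disc of radius $h$, and set $u_h:=\eta_h*v$ and $R_h:=\eta_h*R$.

For $f\in H^1(\R^2)$, Plancherel's theorem and the bound $|\hat\eta_h(\xi)-1|\le C\min\{h^2|\xi|^2,h|\xi|\}$ give $\|\eta_h*f-f\|_{L^2}=o(h)$. Hence, in $L^2(S)$,
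\begin{equation}\label{eq:moll}
\frac{R_h-R}h\to0,\qquad\frac{\nabla u_h-R_h\bar F}h\to0,\qquad\nabla R_h\to\nabla R.
\end{equation}
Poincar\'e's inequality on the disc $D_h(x')$ of radius $h$ gives
\[
h|\nabla\eta_h*f(x')|+\fint_{D_h(x')}|f-\eta_h*f(x')|\le C\|\nabla f\|_{L^2(D_h(x'))},
\]
and the right side tends to zero uniformly in $x'$. Since $S$ is Lipschitz, $|D_h(x')\cap S|\ge h^2/C'$ for $x'\in S$. Taking $f=R$ and $f=\nabla v$, we conclude that
\begin{equation}\label{eq:unif}
\dist(R_h,\SO)+|\nabla u_h-R_h\bar F|+h|\nabla R_h|\to0\quad\text{uniformly on }S.
\end{equation}

\step2 The ansatz.

Let $\psi(x',z)$ be smooth with bounded derivatives and $\psi(x',\cdot)\in\HH_{\rm rel}$. Let $J$ be as in \eqref{eq:cell} with $K=\II_v$, and define
\[
v_h:=u_h+hR_h\chi^h+h^2R_h\psi^h.
\]
Then $v_h$ is Lipschitz and $v_h\to v$ in $L^2(\Omega)$. The field $H_h:=h^{-1}(\nabla_hv_h-R_hF^h)$ equals
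\[
\frac{(\nabla u_h-R_h\bar F\,|\,0)}h+R_h(\nabla_z\psi)^h+\Big(\partial_\alpha R_h(\chi+h\psi)^h+R_h(\partial_\alpha\chi+h\partial_\alpha\psi)^h\Big)\otimes e_\alpha.
\]
By \eqref{eq:moll}, $H_h-RJ^h\to0$ in $L^2(\Omega)$. By \eqref{eq:unif}, $hH_h\to0$ uniformly. So the distance of $\Phi_h=R_h+hH_h(F^h)^{-1}$ to $\SO$ tends to zero uniformly, and
\[
G_h:=\frac{R^\top\Phi_h-\Id}h\qquad\text{satisfies}\qquad G_h-(JF^{-1})^h\to0\quad\text{in }L^2(\Omega).
\]
Since $|J^h|$ is bounded by a multiple of $1+|\nabla R|$, the functions $|G_h|^2$ are equi-integrable.

We use the expansion of $V$ on $\{|G_h|\le h^{-1/2}\}$. On the complement, whose measure tends to zero, \eqref{eq:Q} gives $V^h(\Phi_h)\le C'h^2|G_h|^2$. With \eqref{eq:mean} we obtain
\[
\frac1{h^2}\int_\Omega V^h(\Phi_h)\to\int_S\langle Q(JF^{-1})\rangle\dd x'.
\]
The coefficients of $\mathcal N$ have mean zero, so \eqref{eq:mean} and \eqref{eq:moll} also give
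\[
\mathcal J_h(v_h,R_h)\to\int_S\av{\tfrac12\Sigma:J^\top J-D_\alpha\Psi_\alpha:J}\dd x'.
\]
By Lemmas~\ref{L:identity} and~\ref{L:null}, $\cE_h(v_h)\to\int_S\mathcal C(x';\II_v,\psi)\dd x'$.

This integral is continuous in $\psi\in L^2(S;\HH_{\rm rel})$, and smooth functions are dense in that space. We approximate the minimizer in \eqref{eq:Emin} and take a diagonal sequence.
\end{proof}

\section{Proof of Theorem~\ref{T:prestrain}}\label{S:prestrain}

We solve the nonlinear cell problem by the implicit function theorem, as is done in \cite{NS18} for stress-free composites under small loads. In this section constants may depend on $W_0$ and $\gamma$.

\begin{proof}[Proof of Theorem~\ref{T:prestrain}]
Let $H^s_y$ denote the periodic Sobolev spaces in $y$, and let
\[
X:=L^2(I;H^3_y)\cap L^\infty(I;H^2_y).
\]
By the standard product and composition estimates in $H^s_y\cap L^\infty$, the space $X$ is a Banach algebra embedded in $L^\infty(\Box)$. Composition with a function that is smooth in $(y,G)$, uniformly in $x_3$, maps bounded sets of $X$ to bounded sets. By Taylor's formula such a composition is a smooth map on $X$.

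\step1 The linear problem.

Let
\[
\mathcal G:=\big\{\iota(M)+\nabla_z\psi\,:\,M\in\R^{2\times2}_{\sym},\ \psi\in H^1(\Box;\R^3)\text{ periodic},\ \langle\psi\rangle=0\big\}.
\]
This is a closed space of gradients that contains no nonzero constant skew matrix. So Korn's inequality $\|J\|_{L^2}\le C\|\sym J\|_{L^2}$ holds on $\mathcal G$. The tensor $\mathbb L:=D^2W_0(z,\Id)$ satisfies $\mathbb LG:G\ge4c_0|\sym G|^2$. Hence for $f\in L^2(\Box;\R^{3\times3})$ there is a unique $\Pi f=\iota(M)+\nabla_z\psi\in\mathcal G$ with
\[
\langle(\mathbb L\Pi f-f):J\rangle=0\qquad\text{for all }J\in\mathcal G.
\]

We claim that $\Pi$ is bounded on $X$. Difference quotients in $y$ bound $\Pi f$ in $L^2(I;H^3_y)$. Therefore $\psi\in H^1(I;H^3_y)$, and so $\nabla_y\psi\in L^\infty(I;H^2_y)$. The traction $t:=(\mathbb L\Pi f-f)e_3$ satisfies
\[
\partial_3t=-\partial_{y_\alpha}(\mathbb L\Pi f-f)e_\alpha\in L^2(I;H^2_y),
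\]
and so $t\in L^\infty(I;H^2_y)$. The matrix $d\mapsto\mathbb L(d\otimes e_3)e_3$ is uniformly positive definite and smooth in $y$. Solving the definition of $t$ for $\partial_3\psi$ thus gives $\partial_3\psi\in L^\infty(I;H^2_y)$. All these bounds are linear in $\|f\|_X$, which proves the claim.

\step2 The nonlinear problem.

For small $B\in X$ and $J\in\mathcal G\cap X$, let
\[
P(B,J):=DW_0\big(z,(\Id+J)(\Id+B)^{-1}\big)(\Id+B)^{-\top}.
\]
The map $(B,J)\mapsto\Pi P(B,J)\in\mathcal G\cap X$ is smooth and vanishes at $(0,0)$. Its derivative in $J$ at that point is the identity. Hence $\Pi P(B,J)=0$ has a unique small solution $J(B)=\iota(M)+\nabla_z\psi$. It depends smoothly on $B$ and satisfies $\|J(B)\|_X\le C\|B\|_X$. If $B$ is even, then $J(B)$ is even by uniqueness, so $\psi$ is odd.

We apply this to $B(x',\cdot)$, extended by zero outside $S$, and set
\[
U:=\Id+M,\qquad\chi:=x_3e_3+\psi,\qquad\Sigma:=F^{-1}P,\qquad w:=W(x',z,F).
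\]
Then $F=\Id+J(B)$. By frame indifference $\tau=PF^\top$ is symmetric, and hence so is $\Sigma$. These fields are smooth maps from $\R^2$ to $L^\infty(\Box)$ and are constant outside a compact set, so they have representatives in $\cS$. Condition (R1) holds with $\delta=Cb$. Condition (R4) holds because $J(0)=0$.

The equation $\Pi P=0$ says that $\langle P:\nabla_z\psi\rangle=0$ for all periodic $\psi$, and that the upper left $2\times2$ block $Z$ of $\langle P\rangle$ is skew. Testing with $x_3e_j$ and with $\chi_ke_j$ gives
\[
\langle P_3\rangle=0,\qquad\langle\tau\rangle=\langle P\rangle\,\iota(U).
\]
The last matrix is symmetric and has zero third column. Hence the third row of $\langle P\rangle$ vanishes and $ZU$ is symmetric. For a skew $2\times2$ matrix this means $0=ZU+UZ=(\tr U)Z$. So $\langle P\rangle=0$, which completes (R2).

\step3 Verification of (R3).

Define $V$ by the formula in (R3). It is frame indifferent, and $V(\Id)=0$ and $DV(\Id)=PF^\top-\tau=0$. The expansion with $Q:=\frac12D^2V(\Id)$ follows from Taylor's formula.

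For $|E|\le r_0$ with $r_0$ small, we have $D^2V(\Id+E)=\mathbb L+O(r_0+b)$. We can thus fix $r_0$ such that, for small $b$, $V(\Id+E)\ge c_0|E|^2$ for all symmetric $E$ with $|E|\le r_0$. By frame indifference, this is the required lower bound where $\dist(G,\SO)\le r_0$.

Elsewhere we have $1+|G|\le C\dist(G,\SO)$. Since $F(\Id+B)^{-1}=\Id+O(b)$ and $|w|+|\tau|\le Cb$, it follows there that
\[
V(G)\ge(2c_0-Cb)\dist^2(G,\SO).
\]
Choosing $b_0$ small finishes the proof.
\end{proof}

\begin{proof}[Proof of Remark~\ref{R:flat}]
Write $U(B)$ for the matrix constructed in Step 2. For a small constant $M\in\R^{2\times2}_{\sym}$, uniqueness gives $J(\iota(M))=\iota(M)$, so $U(\iota(M))=\Id+M$. By the implicit function theorem, the equation $U(B+\iota(M))=\Id$ has a smooth solution $M(B)$ for small $B\in X$, with $M(0)=0$. Take $M(x'):=M(B(x',\cdot))$.
\end{proof}

\section{Proof of Theorem~\ref{T:edge} and Proposition~\ref{P:example}}\label{S:edge}

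The competitor in item (b) is a cascade of wrinkles of the type introduced for compressed films in \cite{JS01,BCDM02}. We construct it in full.

\begin{proof}[Proof of Theorem~\ref{T:edge}]
We write $s:=x_1$, $t:=x_2-1$ and $\mathcal D(v):=\int_\Omega\dist^2(\nabla_hv,\SO)$. Constants depend only on $\theta$.

\step1 Extraction of the line tension.

By the choice of $h$, we have $\cos(2\pi x_2/h)=k(t/h)$ with $k(\xi):=\cos(2\pi\xi+\frac{5\pi}4)$. For $\xi\ge0$ set
\[
\kappa(\xi):=\frac{e^{-2\pi\xi}}{\sqrt2},\qquad m:=-\frac{k+\kappa}{4\pi^2}.
\]
Then $k=\kappa+m''$ and $m(0)=m'(0)=0$. We claim that
\begin{equation}\label{eq:airy}
\Big|\int_\Omega\theta\,m''(\tfrac th)\big(|\partial_1v|^2-1\big)\Big|\le C\big(\mathcal D(v)+h^2\big).
\end{equation}

The function $\phi:=h^2\theta\,m(t/h)$ vanishes on $\partial S$ together with its gradient. Let $p:=(\partial_2\phi,-\partial_1\phi)$ and $Z:=\operatorname{cof}\nabla^2\phi=(\partial_2p\,|\,{-\partial_1p})$. Then
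\[
|\phi|\le Ch^2,\qquad|p|\le Ch,\qquad Z=\theta\,m''(\tfrac th)\,e_1\otimes e_1+O(h),\qquad\int_SZ=0.
\]
For $u\in H^1(S)$, $q\in H^1(S;\R^2)$ and $\eta:=\nabla u-q$, we have
\begin{equation}\label{eq:airyid}
\int_SZ\nabla u\cdot\nabla u=\int_SZ\eta\cdot\eta-2p\cdot(\eta_1\partial_2q-\eta_2\partial_1q)-2\phi\det\nabla q.
\end{equation}
To check this for smooth $u$ and $q$, write $Z\nabla u\cdot\nabla u=Z\eta\cdot\eta+2Zq\cdot\nabla u-Zq\cdot q$ and integrate the last two terms by parts. This gives the middle term of \eqref{eq:airyid} and the term $-\int p\cdot(q_1\nabla q_2-q_2\nabla q_1)$. A second integration by parts turns the latter into $-2\int\phi\det\nabla q$.

By \cite[Theorem 6]{FJM06}, for every $v\in H^1(\Omega;\R^3)$ there is $R\in H^1(S;\R^{3\times3})$ with
\[
\|\nabla_hv-R\|^2_{L^2(\Omega)}+h^2\|\nabla R\|^2_{L^2(S)}\le C\mathcal D(v).
\]
Apply \eqref{eq:airyid} with $u=v_j(\cdot,x_3)$ and $q=(R_{j1},R_{j2})$, sum over $j$ and integrate in $x_3$. This yields
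\[
\Big|\int_\Omega Z:(\nabla'v^\top\nabla'v-\Id)\Big|\le C\mathcal D(v).
\]
Since $\|\nabla'v^\top\nabla'v-\Id\|_{L^1}\le C(\mathcal D^{1/2}+\mathcal D)$, the claim \eqref{eq:airy} follows.

Consequently, for small $\delta$,
\begin{equation}\label{eq:tension}
\tfrac12\mathcal D(v)-Ch^2\le\mathcal I_h(v)-\tfrac\delta2\Theta_h(v)\le2\mathcal D(v)+Ch^2,
\end{equation}
where
\[
\Theta_h(v):=\int_\Omega\theta\,\kappa(\tfrac th)\big(|\partial_1v|^2-1\big)\ge-Ch.
\]

\step2 Proof of item (a).

It suffices to consider subsequences with $\mathcal I_h(v_h)\le0$. By \eqref{eq:tension} these are bounded in $H^1(\Omega)$. For a smooth field $\xi(x_1)\in\R^3$ we have $|\partial_1v_h|^2\ge2\xi\cdot\partial_1v_h-|\xi|^2$. Therefore
\[
\frac{\Theta_h(v_h)}h\ge\int_0^1\frac1h\kappa(\tfrac th)f_h(t)\dd t,\qquad f_h(t):=-\iint\Big(2\partial_1(\theta\xi)\cdot v_h+\theta(|\xi|^2+1)\Big)\dd x_1\dd x_3.
\]
The functions $f_h$ are bounded in $H^1(0,1)$ and converge in $L^2$, hence uniformly. With $\kappa_0:=\int_0^\infty\kappa$ we obtain
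\[
\liminf\frac{\Theta_h(v_h)}h\ge\kappa_0\int_{\{x_2=1\}}\theta\big(2\xi\cdot\partial_1v-|\xi|^2-1\big)\dd x_1.
\]
The trace of $\partial_1v$ has unit length. Letting $\xi$ tend to this trace in $L^2$, the right side tends to zero. Item (a) now follows from \eqref{eq:tension}.

\step3 Proof of item (b).

Let $n$ be a large number, to be fixed independently of $h$. Set
\[
a:=\frac1n,\qquad\lambda_i:=3^inh,\qquad L_i:=\lambda_i^{3/2}h^{-1/2}\qquad(i\ge0).
\]
For $\omega\in[0,\frac\pi2]$, let $A(\omega)$ be the solution close to $2$ of
\[
\fint_0^{2\pi}\cos\big(aA(\omega)(\cos\omega\cos3\xi+\sin\omega\cos\xi)\big)\dd\xi=1-a^2.
\]
After subtracting $1$ and dividing by $-a^2$, this reads $A^2/4+O(a^2)=1$. By the implicit function theorem, $A$ is smooth with bounds uniform in large $n$, and $A(0)=A(\frac\pi2)$.

Fix a smooth $\bar\omega:[1,3^{3/2}]\to[0,\frac\pi2]$ that equals $0$ near the left endpoint and $\frac\pi2$ near the right one. For $L_i\le t\le L_{i+1}$ write $\omega=\bar\omega(t/L_i)$. We define a smooth angle by
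\[
\vartheta(s,t):=\begin{cases}
0&\text{if }t\le L_0,\\
aA(0)\sin\omega\cos\frac s{\lambda_1}&\text{if }L_0\le t\le L_1,\\
aA(\omega)\big(\cos\omega\cos\frac s{\lambda_i}+\sin\omega\cos\frac s{\lambda_{i+1}}\big)&\text{if }L_i\le t\le L_{i+1},\ i\ge1.
\end{cases}
\]
Let $\varrho(t):=(1-a^2)/\fint\cos\vartheta\dd s$, where the average is over a period. Then $\varrho=1$ for $t\ge L_1$, and $|\partial_t^l(\varrho-1)|\le Ca^2L_0^{-l}$. Set
\[
c(s,t):=\varrho(t)\int_0^s(\cos\vartheta,0,\sin\vartheta)\dd s',\qquad\zeta(s,t):=-\int_0^s\partial_sc\cdot\partial_tc\dd s',
\]
and define the midsurface $u:=c+(t+\zeta)e_2$.

Consider the strip $L_i\le t\le L_{i+1}$. The shift $s\mapsto s+\pi\lambda_{i+1}$ changes the sign of $\vartheta$, so $\sin\vartheta$ has mean zero. Thus $\tilde c:=c-(1-a^2)se_1$ is $2\pi\lambda_{i+1}$-periodic in $s$. It is also odd in $s$. Hence $\partial_sc\cdot\partial_tc$ is periodic and odd, and $\zeta$ is periodic. For $j,l\le3$ this gives
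\[
|\partial_s^j\partial_t^l\tilde c|\le Ca\lambda_i^{1-j}L_i^{-l},\qquad|\partial_s^j\partial_t^l\zeta|\le Ca\lambda_i^{2-j}L_i^{-1-l}.
\]
The metric of $u$ is
\[
|\partial_su|^2=\varrho^2+(\partial_s\zeta)^2,\qquad\partial_su\cdot\partial_tu=\partial_s\zeta\,\partial_t\zeta,\qquad|\partial_tu|^2=|\partial_tc|^2+(1+\partial_t\zeta)^2.
\]
Moreover, $|\nabla^2u|\le Ca/\lambda_i$ and $\lambda_i^2/L_i^2=h/\lambda_i$. Let $v_h:=u+hx_3b_u$, where $b_u$ is the unit normal of $u$. On the strip we then have
\[
\dist(\nabla_hv_h,\SO)\le C\frac{ah}{\lambda_i}+Ca^2\mathbf 1_{\{t\le L_1\}}.
\]
For $t\le L_0$ we have $\nabla_hv_h=\operatorname{diag}(1-a^2,1,1)$. Summing over the strips,
\[
\mathcal D(v_h)\le Ca^2\sum_{i\ge0}\frac{h^2L_i}{\lambda_i^2}+Ca^4L_1\le Cn^{-5/2}h.
\]
Finally, $|\partial_1v_h|^2-1$ is bounded, and it is at most $-a^2$ for $t\le L_0=n^{3/2}h$. Since $\theta$ does not vanish identically on the edge, there is $c_1>0$ with
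\[
\limsup h^{-1}\Theta_h(v_h)\le-c_1n^{-2}+Ce^{-2\pi n^{3/2}}.
\]
By \eqref{eq:tension},
\[
\limsup h^{-1}\mathcal I_h(v_h)\le-\tfrac12c_1\delta n^{-2}+Cn^{-5/2}.
\]
This is negative for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:example}]
Here $U=\Id$ and $\chi=x_3e_3$. By \eqref{eq:A}, $A_\alpha e_3=(Ke_\alpha,0)$ and $A_\alpha e_\beta=-K_{\alpha\beta}e_3$. Hence
\[
D'\chi=\iota(x_3K),\qquad D_\alpha P_\alpha=(\operatorname{div}'\sigma,-\sigma:K).
\]
Let $\bar\psi$ be the $y$-average of $\psi$. The coefficients are independent of $y$, so
\[
\mathcal C(x';K,\psi)=\mathcal C(x';K,\bar\psi)+\|(0,\psi-\bar\psi)\|_{x'}^2.
\]
We may therefore take $\psi=\psi(x_3)$. With $(d',d_3):=\partial_3\psi$, an integration by parts gives
\begin{align*}
\mathcal C=\int_I\Big(&\mu x_3^2|K|^2+\tfrac\mu2|d'|^2+\mu d_3^2+\tfrac\lambda2(x_3\tr K+d_3)^2\\
&+\tfrac12x_3^2\,\sigma:K^2+\operatorname{div}'\hat\sigma\cdot d'-(\hat\sigma:K)\,d_3\Big)\dd x_3.
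\end{align*}
The integrand is minimized by
\[
d'=-\frac{\operatorname{div}'\hat\sigma}\mu,\qquad d_3=\frac{\hat\sigma:K-\lambda x_3\tr K}{2\mu+\lambda}.
\]
These functions are odd, so they come from some $\psi\in\HH_{\rm rel}$. Inserting them and using $\int_Ix_3\hat\sigma\dd x_3=-\frac12\sigma_2$ gives the stated formulas.
\end{proof}

\appendix
\section{Proof of Lemmas~\ref{L:rigid} and~\ref{L:coercive}}\label{S:app}

\begin{proof}[Proof of Lemma~\ref{L:rigid}]
By \cite[Theorem 3.1]{FJM02}, every $u\in H^1(\Box^*;\R^3)$ admits $O'\in\SO$ with
\[
\|\nabla u-O'\|\le C\|\dist(\nabla u,\SO)\|.
\]
Let $O\in\SO$ minimize $\|G-O\|$. Since $GF$ and $F$ are gradients, so is
\[
GF-O(F-\Id)=G+(G-O)(F-\Id).
\]
Applying the rigidity estimate to this field gives
\[
\|G-O\|\le\|G-O'\|\le C\|\dist(G,\SO)\|+C\delta\|G-O\|.
\]
For small $\delta$ the last term can be absorbed.

For the second estimate, repeat the argument with skew matrices in place of rotations and Korn's inequality in place of the rigidity estimate. Then use that the mean is the best constant approximation.
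\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:coercive}]
The first assertion holds because $A_\alpha$ is affine in $K$. Let $A_\alpha'$ be its linear part. Then $A_1'\bar Fe_2=A_2'\bar Fe_1$ and $|K|\le C|A'|$. The quadratic part of $\mathcal C$ is
\[
\|(K,\psi)\|_{x'}^2=\av{Q(JF^{-1})+\tfrac12\Sigma:J^\top J-A_\alpha'P_\alpha\cdot\psi},\qquad J:=(A_1'\chi\,|\,A_2'\chi\,|\,0)+\nabla_z\psi.
\]
Let $G:=y_\alpha A_\alpha'+JF^{-1}$. As in \eqref{eq:bend}, $GF$ is the gradient of $y_\alpha A_\alpha'(\frac12\bar Fy+\chi)+\psi$. The field $G$ is odd, so it has mean zero on $\Box^*$. Lemma~\ref{L:rigid} gives
\[
\|G\|_{L^2(\Box^*)}\le Ce,\qquad\text{where }e:=\|\sym(JF^{-1})\|_{L^2(\Box)}.
\]
Since $\ell A_\alpha'=G(z+\ell e_\alpha)-G(z)$, we deduce $|A'|\le Ce$, and then $\|J\|_{L^2}+\|\psi\|_{H^1}\le Ce$. By \eqref{eq:Q} and (R1),
\[
\|(K,\psi)\|_{x'}^2\ge(c_0-C\delta)e^2.
\]
This proves the lemma for small $\delta$.
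\end{proof}

\end{document}
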